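# An elementary proof of the correspondence between stability and maximum likelihood estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Améndola, Kohn, Reichenbach and Seigal showed that maximum likelihood estimation in a Gaussian group model is governed by the stability of the samples under a group action. Their proof rests on the Kempf–Ness theorem. We give a short, self-contained proof of the full correspondence, over both the real and the complex numbers. The main step is a lower bound for the loss in likelihood away from a maximizer. It identifies all maximizers and shows that the orbit of the samples is closed.

## 1. Introduction

Before computing a maximum likelihood estimate (MLE), one needs to know whether it exists and whether it is unique. For Gaussian models these questions are delicate when there are fewer samples than variables.

Many such models are parametrized by a matrix group. The group also acts on the samples, and invariant theory classifies a tuple of samples by the shape of its orbit. Améndola, Kohn, Reichenbach and Seigal proved that this classification answers the statistical questions [AKRS, Theorems 3.6, 3.10 and 3.15]. For a Zariski closed self-adjoint group containing the scalars, their result is

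$$
\begin{array}{rcl}
\text{unstable}&\Longleftrightarrow&\text{the likelihood has no upper bound}\\
\text{semistable}&\Longleftrightarrow&\text{the likelihood has an upper bound}\\
\text{polystable}&\Longleftrightarrow&\text{there is an MLE}\\
\text{stable}&\Longrightarrow&\text{there is exactly one MLE,}
\end{array}
$$

and the last arrow can be reversed over $\mathbb C$. This led to exact sample size thresholds for matrix and tensor normal models [DM, DMW].

The difficult implication is that the existence of an MLE forces the orbit to be closed. In [AKRS] it is quoted from the theorem of Kempf and Ness [KN] and its real version [RS], by which a vector of least norm in its orbit has a closed orbit. The implication in fact contains that statement (Remark 3.6), so a complete proof has to establish it.

The usual proof of the Kempf–Ness theorem is short only once the Hilbert–Mumford criterion is available; see [Los, Wal]. Böhm and Lafuente [BL] give a self-contained treatment of real reductive groups. They reduce to abelian groups by a decomposition $G=KTK$, and use convexity and the separation of closed invariant sets by invariant functions. Closest to our approach is that of Azad and Loeb [AL], who use plurisubharmonic functions to show that a critical point forces properness on the orbit. All of these works prove more than the correspondence needs.

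### Main contributions

We prove the whole correspondence, in Theorems 3.1, 3.5 and 3.8, without quoting any theorem on invariants, algebraic groups or Lie groups. The tools are linear algebra, calculus and compactness, together with the identity theorem for the last step over $\mathbb C$.

After a change of coordinates, an MLE is the identity matrix. Every matrix in the model has the form $e^X$, and the likelihood equations give

$$
n\bigl(\ell_Y(I)-\ell_Y(e^X)\bigr)=\langle Y,(e^X-I-X)Y\rangle\ \ge\ \frac{\|XY\|^2}{2+\|X\|};
$$

see Proposition 3.2. We use this formula twice.

First, it shows that the MLEs are the matrices $e^X$ in the model with $XY=0$. This replaces two results quoted in [AKRS]: that the minimal vectors in an orbit form one orbit of a compact group, and that their stabilizers are self-adjoint.

Second, it bounds $\|X\|$ in terms of $\|hY\|$, provided that $e^X=h^*h$ and that $X$ is as short as possible for the given point $hY$. Closedness of the orbit follows at once.

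The choice of a shortest $X$ is an old idea: Lemma 3.3 is a weak form of Mostow's decomposition [Mos], proved by the familiar nearest-point method. Deducing closedness from properness is also known [AL]. Our contribution is to combine these ideas with the explicit bound above, so that no structure theory remains. We use no maximal torus and no connected components, and we do not even need the logarithms $X$ to form a vector space.

### Organization

Section 2 fixes notation and proves a classical lemma on matrix logarithms. Section 3 proves the correspondence, first for arbitrary groups, then for self-adjoint groups, and finally in its stronger complex form.

## 2. Preliminaries

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. We write $A^*$ for the conjugate transpose of a matrix, so over $\mathbb R$ "Hermitian" means symmetric and "unitary" means orthogonal. We set $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}(A^*B)$ and $\|A\|^2=\langle A,A\rangle$. A positive definite matrix $\Psi$ has a unique Hermitian logarithm $\log\Psi$, which depends continuously on $\Psi$. Topological terms refer to the Euclidean topology unless stated otherwise.

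### 2.1. Maximum likelihood estimation

A subgroup $G\subseteq \mathrm{GL}_m(\mathbb K)$ defines the *Gaussian group model* of centered Gaussians with concentration matrices in

$$\mathcal M_G=\{g^*g\mid g\in G\}.$$

We arrange $n$ samples as the columns of a matrix $Y\in\mathbb K^{m\times n}$. Up to constants, the log-likelihood is

$$\ell_Y(\Psi)=\log\det\Psi-\tfrac1n\langle Y,\Psi Y\rangle .$$

We always regard $\ell_Y$ as a function on $\mathcal M_G$. Its maximizers are the *MLEs given $Y$*.

### 2.2. Invariant theory

A subgroup $H\subseteq\mathrm{GL}_m(\mathbb K)$ acts on $\mathbb K^{m\times n}$ by left multiplication. We write $HY$ for the orbit of $Y$ and $H_Y$ for its stabilizer.

**Definition 2.1.** The matrix $Y$ is *unstable* if $\inf_{h\in H}\|hY\|=0$, and *semistable* otherwise. It is *polystable* if $Y\ne0$ and $HY$ is closed. It is *stable* if it is polystable and $H_Y$ is finite.

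A group $G$ is *Zariski closed* if it is cut out of $\mathrm{GL}_m(\mathbb K)$ by polynomials in the matrix entries. It is *self-adjoint* if $g^*\in G$ for all $g\in G$. For a group with both properties, we define

$$\mathfrak p=\{X\in\mathbb K^{m\times m}\mid X=X^*\text{ and } e^{tX}\in G\text{ for all }t\in\mathbb R\}.$$

This set is invariant under real scaling. It is closed, because $G$ is closed in $\mathrm{GL}_m(\mathbb K)$. The next lemma and its proof are classical; compare [Wal, Theorem 2.16].

**Lemma 2.2.** *If $G$ is Zariski closed and self-adjoint, then $\mathcal M_G=\{e^X\mid X\in\mathfrak p\}$.*

*Proof.* For $X\in\mathfrak p$ we have $e^X=(e^{X/2})^*e^{X/2}\in\mathcal M_G$.

Conversely, let $g\in G$ and $X=\log(g^*g)$. Then $e^{kX}\in G$ for all integers $k$. Let $f$ be a polynomial vanishing on $G$. By diagonalizing $X$, we can write $f(e^{tX})=\sum_{j=1}^N c_je^{a_jt}$ with distinct real $a_j$. This vanishes at $t=0,\dots,N-1$, and the Vandermonde matrix of the numbers $e^{a_j}$ is invertible. Hence all $c_j$ are zero. As $f$ was arbitrary, $e^{tX}\in G$ for all real $t$. ∎

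## 3. Gaussian group models

From now on, $G\subseteq\mathrm{GL}_m(\mathbb K)$ is a group containing all non-zero scalar matrices. Its subgroups of matrices with determinant $1$ and $\pm1$ are denoted by $G_{\mathrm{SL}}^+$ and $G_{\mathrm{SL}}^\pm$.

### 3.1. Likelihood maximization as norm minimization

The first part of the correspondence is [AKRS, Theorem 3.6] and its variants. It is elementary, and we follow the argument given there.

**Theorem 3.1.** *Let $H=G_{\mathrm{SL}}^\pm$ if $\mathbb K=\mathbb R$, and $H=G_{\mathrm{SL}}^+$ if $\mathbb K=\mathbb C$. For the action of $H$:*

- (a) *$Y$ is unstable if and only if $\ell_Y$ is not bounded from above.*
- (b) *$Y$ is semistable if and only if $\ell_Y$ is bounded from above.*
- (c) *If $Y$ is polystable, then an MLE exists.*

*If $G$ is Zariski closed and self-adjoint, the same holds over $\mathbb R$ with $H=G_{\mathrm{SL}}^+$.*

*Proof.* In each case, $\mathcal M_G=\{\lambda h^*h\mid\lambda>0,\ h\in H\}$. In the first two cases this holds because $G$ consists of the non-zero scalar multiples of elements of $H$. In the last case, Lemma 2.2 writes each matrix in the model as $g^*g$ with $g=e^{X/2}\in G$. This $g$ has positive determinant, so it is a scalar multiple of an element of $H$.

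For $\lambda>0$ and $h\in H$ we have

$$\ell_Y(\lambda h^*h)=m\log\lambda-\tfrac\lambda n\|hY\|^2. \tag{1}$$

If $Y=0$, then $Y$ is unstable and (1) is unbounded from above. If $Y\neq0$, the maximum of (1) over $\lambda$ is attained and equals $m\log(mn/\|hY\|^2)-m$. So $\ell_Y$ is bounded from above exactly when $\inf_h\|hY\|>0$, and an MLE exists exactly when this infimum is attained. It is attained if the orbit is closed. ∎

### 3.2. Existence and uniqueness of the MLE

For the rest of the paper, $G$ is also Zariski closed and self-adjoint, and stability refers to $H=G_{\mathrm{SL}}^+$.

We call $Y$ *normalized* if $I$ is an MLE given $Y$. Whenever an MLE $g^*g$ exists, we may assume that $Y$ is normalized, by replacing it with $gY$. Indeed, $\Psi\mapsto g^*\Psi g$ permutes $\mathcal M_G$, and

$$\ell_Y(g^*\Psi g)=\ell_{gY}(\Psi)+\log\det(g^*g).$$

Thus $gY$ is normalized and has as many MLEs as $Y$. Since $H$ is normal in $G$, we also have $H(gY)=g(HY)$ and $H_{gY}=gH_Yg^{-1}$. So $Y$ and $gY$ have the same stability properties.

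Define $\mathfrak p_Y=\{Z\in\mathfrak p\mid ZY=0\}$.

**Proposition 3.2.** *Let $Y$ be normalized. Then for all $X\in\mathfrak p$,*

$$n\bigl(\ell_Y(I)-\ell_Y(e^X)\bigr)=\langle Y,(e^X-I-X)Y\rangle\ \ge\ \frac{\|XY\|^2}{2+\|X\|}. \tag{2}$$

*The MLEs given $Y$ are exactly the matrices $e^Z$ with $Z\in\mathfrak p_Y$, and they all lie in $H_Y$.*

*Proof.* The function $\ell_Y(e^{tX})=t\operatorname{tr}X-\frac1n\langle Y,e^{tX}Y\rangle$ is maximal at $t=0$. Its derivative vanishes there, so

$$n\operatorname{tr}X=\langle Y,XY\rangle. \tag{3}$$

Substituting (3) into $\ell_Y(e^X)$ gives the equality in (2).

Let $r=\|X\|$ and let $x$ be an eigenvalue of $X$. For $0\le t\le1$ we have $e^{tx}\ge e^{-tr}\ge(1-t)^r$. By Taylor's formula,

$$e^x-1-x=x^2\int_0^1(1-t)e^{tx}\,dt\ \ge\ x^2\int_0^1(1-t)^{1+r}\,dt=\frac{x^2}{2+r}.$$

Hence $e^X-I-X-X^2/(2+r)$ is positive semidefinite, which gives the inequality in (2).

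If $XY\ne0$, the right-hand side of (2) is positive, so $e^X$ is not an MLE. If $XY=0$, then $e^XY=Y$ and the middle term vanishes, so $e^X$ is an MLE. In that case $\operatorname{tr}X=0$ by (3), and therefore $e^X\in H_Y$. ∎

To show that the orbit is closed, we want to reach its bounded subsets by bounded sets of group elements. Since (2) gives no control in the directions of $\mathfrak p_Y$, we choose group elements that avoid these directions. Define

$$\mathfrak q=\{X\in\mathfrak p\mid\langle X,Z\rangle=0\text{ for all }Z\in\mathfrak p_Y\},\qquad B_r=\{h\in H\mid\|\log(h^*h)\|\le r\}.$$

Each $B_r$ is compact. It is closed because $H$ is the zero set in $\mathbb K^{m\times m}$ of $\det-1$ and the equations of $G$. It is bounded because $\|h\|^2=\operatorname{tr}(h^*h)\le me^r$ on $B_r$.

**Lemma 3.3.** *Let $Y$ be normalized. Every $W\in HY$ can be written as $W=hY$ with $h\in H$ and $\log(h^*h)\in\mathfrak q$.*

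*Proof.* Among all $h\in H$ with $hY=W$, choose one that minimizes $\|\log(h^*h)\|$. This is possible because the sets $B_r$ are compact. Put $\Psi=h^*h$ and $X=\log\Psi$. Then $X\in\mathfrak p$ by Lemma 2.2.

Let $Z\in\mathfrak p_Y$. By Proposition 3.2, each $he^{tZ}$ lies in $H$ and sends $Y$ to $W$. With $\Psi_t=e^{tZ}\Psi e^{tZ}$ and $f(x)=(\log x)^2$, the function $\|\log\Psi_t\|^2=\operatorname{tr}f(\Psi_t)$ is therefore minimal at $t=0$. Since $f'(\Psi)=2X\Psi^{-1}$ and $X$ commutes with $\Psi$,

$$0=\frac{d}{dt}\Big|_{t=0}\operatorname{tr}f(\Psi_t)=\operatorname{tr}\bigl(f'(\Psi)(Z\Psi+\Psi Z)\bigr)=4\langle X,Z\rangle.$$

Here we used the rule $\frac d{dt}\operatorname{tr}f(\Psi_t)=\operatorname{tr}(f'(\Psi_t)\dot\Psi_t)$. For polynomials it follows from cyclicity of the trace. For our $f$, take $a$ larger than all eigenvalues of $\Psi$ and apply it termwise to the Taylor series of $f$ at $a$, which converges on $(0,2a)$. ∎

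**Proposition 3.4.** *If $Y$ is normalized, then $HY$ is closed.*

*Proof.* If $X\in\mathfrak q$ and $XY=0$, then $X$ is orthogonal to itself, so $X=0$. The set $\mathfrak q$ is closed and invariant under scaling. By compactness of its set of unit vectors, there is $c>0$ with $\|XY\|^2\ge c\|X\|^2$ for all $X\in\mathfrak q$.

Write a point of the orbit as $W=hY$ with $X=\log(h^*h)\in\mathfrak q$, using Lemma 3.3. By (1) and (2),

$$\|W\|^2-\|Y\|^2=n\bigl(\ell_Y(I)-\ell_Y(e^X)\bigr)\ \ge\ \frac{c\|X\|^2}{2+\|X\|}\ \ge\ c\,(\|X\|-2).$$

Thus all points of $HY$ of norm at most $R$ lie in $B_rY$, where $r=2+R^2/c$. This is a compact subset of $HY$. Hence a convergent sequence of points of $HY$ has its limit in $HY$. ∎

We now obtain [AKRS, Theorem 3.10], over both fields.

**Theorem 3.5.** *Let $G\subseteq\mathrm{GL}_m(\mathbb K)$ be a Zariski closed self-adjoint group containing all non-zero scalar matrices, and let $Y\in\mathbb K^{m\times n}$. For the action of $G_{\mathrm{SL}}^+$:*

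- (a) *$Y$ is unstable if and only if $\ell_Y$ is not bounded from above.*
- (b) *$Y$ is semistable if and only if $\ell_Y$ is bounded from above.*
- (c) *$Y$ is polystable if and only if an MLE exists.*
- (d) *The set of MLEs is finite and non-empty if and only if there is a unique MLE. This is the case whenever $Y$ is stable.*

*Proof.* Theorem 3.1 gives (a) and (b), and it provides an MLE when $Y$ is polystable. For all remaining claims we may therefore assume that an MLE exists, and then that $Y$ is normalized.

We have $Y\ne0$ by (b), and $HY$ is closed by Proposition 3.4. This proves (c).

For (d) we apply Proposition 3.2. If $\mathfrak p_Y=\{0\}$, the MLE is unique. Otherwise, take a non-zero $Z\in\mathfrak p_Y$. The matrices $e^{tZ}$, for $t\in\mathbb R$, are pairwise distinct, and each is both an MLE and an element of $H_Y$. So there are infinitely many MLEs, and $Y$ is not stable. ∎

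**Remark 3.6.** Part (c) contains the closed-orbit statement of Kempf and Ness. Let $\Gamma\subseteq\mathrm{GL}_k(\mathbb K)$ be Zariski closed and self-adjoint, and let $v$ have least norm in $\Gamma v$. Let $G$ consist of the non-zero multiples of the matrices $\operatorname{diag}(\gamma,(\det\gamma)^{-1},1)$ with $\gamma\in\Gamma$, and let $Y$ be the single sample $(v,0,1)$. Then $Y$ has least norm in $HY$, so an MLE exists by the proof of Theorem 3.1. By (c), $HY$ is closed. Its points with last coordinate $1$ form the set $\Gamma v\times\{(0,1)\}$, so $\Gamma v$ is closed.

**Example 3.7.** We illustrate Lemma 3.3 for the real $2\times2$ matrix normal model. Here $g_1\otimes g_2$ sends a sample $W\in\mathbb R^{2\times2}\cong\mathbb R^4$ to $g_1Wg_2^{\mathsf T}$. The single sample $Y=\sqrt2\,I_2$ is normalized, and $\mathfrak p_Y$ consists of the matrices $C\otimes I-I\otimes C$ with $C$ symmetric.

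For $h=g_1\otimes g_2$ with $|\det g_i|=1$, we have $\log(h^*h)=A_1\otimes I+I\otimes A_2$, where $A_i=\log(g_i^{\mathsf T}g_i)$ has trace zero. This lies in $\mathfrak q$ exactly when $A_1=A_2$. So, from the unbounded family of factorizations $W=\sqrt2\,g_1g_2^{\mathsf T}$, the lemma selects one with $g_1^{\mathsf T}g_1=g_2^{\mathsf T}g_2$. ◇

### 3.3. Complex models

Over $\mathbb R$, a unique MLE does not imply stability [AKRS, Example 4.2]. Over $\mathbb C$ it does. Together with Theorem 3.5, the following result is [AKRS, Theorem 3.15].

**Theorem 3.8.** *In the setting of Theorem 3.5, let $\mathbb K=\mathbb C$. If there is a unique MLE given $Y$, then $Y$ is stable.*

*Proof.* We may assume that $Y$ is normalized. It is polystable by Theorem 3.5(c). For $h\in H_Y$, equation (1) gives $\ell_Y(h^*h)=\ell_Y(I)$, so $h^*h=I$ by uniqueness. Hence $H_Y$ is a Zariski closed group of unitary matrices, and in particular it is compact.

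As in [AKRS], one can now conclude from the fact that compact complex affine varieties are finite. To keep the proof self-contained, we use instead the standard limiting construction of a one-parameter subgroup.

Suppose that $H_Y$ is infinite. As a compact group, it then contains elements $u_j\ne I$ converging to $I$. Write $u_j=e^{is_jX_j}$, with $X_j$ Hermitian of norm one, $s_j>0$ and $s_j\to0$. After passing to a subsequence, $X_j\to X\neq 0$. For each real $t$, the powers $u_j^{\lfloor t/s_j\rfloor}$ converge to $e^{itX}$, so $e^{itX}\in H_Y$.

If a polynomial $f$ vanishes on $H_Y$, then the entire function $z\mapsto f(e^{zX})$ vanishes on $i\mathbb R$, hence everywhere. Therefore $e^X\in H_Y$. But $e^X$ is not unitary, since $X$ is Hermitian and non-zero. This contradiction shows that $H_Y$ is finite. ∎
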